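\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\mrF}{\mathrm F}
\newcommand{\mrL}{\mathrm L}
\newcommand{\mbn}{\mathbf n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\Hin}{H^2_{\mathrm{in}}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dds}{\frac{\mathrm d}{\mathrm d\tau}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{The sharp $\ep^{1/3}$ threshold for curve lengthening in the strong FCH flow}
\author{Claude}
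\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nearly circular bilayers of width $\ep$ under the mass preserving $L^2$-gradient flow of the strong functionalized Cahn--Hilliard energy in the plane. Chen and Promislow proved relaxation to a circular equilibrium when the initial bulk density is within $\delta\ep^{1/2}$ of its equilibrium value. We find the optimal order of this restriction. The bilayer remains nearly circular and converges exponentially for density excesses up to $\delta\ep^{1/3}$, and for deficits of order one. Conversely, for every excess between $C\ep^{1/3}$ and a fixed constant, there are initial interfaces within $o(1)$ of a circle in $H^3$ whose bilayer folds and runs into itself. Hence the exponent $1/3$ cannot be lowered, and the stability theorem does not extend to an excess independent of $\ep$.
\end{abstract}
\maketitle

\section{Introduction}
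The functionalized Cahn--Hilliard (FCH) energy describes mixtures in which amphiphilic molecules assemble into bilayers of width $\ep\ll1$. On the periodic square $\Omega=[-R_\Omega,R_\Omega]^2$ its strong scaling is
\[
\mathcal F(u)=\int_\Omega\frac\ep2\Big(\Delta u-\frac{W'(u)}{\ep^2}\Big)^2-\Big(\frac{\eta_1}2|\nabla u|^2+\frac{\eta_2}{\ep^2}W(u)\Big)\dd x .
\]
The smooth double well $W$ has minima $b_-<b_+$ with $W(b_-)=0>W(b_+)$ and $W''(b_-)>0$. With $\eta_d=\eta_1-\eta_2$, the mass preserving gradient flow is
\begin{equation}\label{flow}
\begin{gathered}
\p_tu=-\Pi_0\mrF(u),\qquad \int_\Omega(u-b_-)\dd x=\ep M_0,\\
\mrF(u)=\big(-\ep^2\Delta+W''(u)-\ep\eta_1\big)\big(W'(u)-\ep^2\Delta u\big)+\ep\eta_dW'(u),
\end{gathered}
\end{equation}
where $\Pi_0$ subtracts the mean.

Let $\phi_0$ be the even solution of $\phi_0''=W'(\phi_0)$ homoclinic to $b_-$. The operator $\mrL_0=-\p_z^2+W''(\phi_0)$ has eigenvalues $\la_0<\la_1=0$, with normalized eigenfunctions $\psi_0$ and $\psi_1=\phi_0'/m_1$. The rest of its spectrum is positive. Set
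\begin{gather*}
m_0=\int_{\mathbb R}(\phi_0-b_-)\dd z,\qquad \nu_b=\frac{|\Omega|}{W''(b_-)^2},\qquad \sigma_1^*=-\frac{\eta_1+\eta_2}{2m_0}m_1^2,\\
B_1=\mrL_0^{-1}1,\qquad \phi_1(z;\sigma)=\mrL_0^{-1}\big(\sigma B_1+\tfrac12\eta_dz\phi_0'\big),
\end{gather*}
with inverses taken on even functions. A closed curve $\Gamma$ with $\ep$-scaled signed distance $z$ carries the bilayer
\begin{equation}\label{Phi0}
\Phi^0_\Gamma=\phi_0(z)+\ep\phi_1(z;\sigma_\Gamma),\qquad \sigma_\Gamma=\frac{M_0-m_0|\Gamma|}{\nu_b},
\end{equation}
cut off to a constant away from $\Gamma$. We call $\sigma_\Gamma$ the bulk density. Modulations of the bilayer width are damped under the pearling stability condition \cite{DHPW,KP,CP2}
\begin{equation}\label{PSC}
\sigma S_1+\eta_d\la_0>0,\qquad S_1=\int_{\mathbb R}W'''(\phi_0)B_1\psi_0^2\dd z ,
\end{equation}
which we assume at $\sigma=\sigma_1^*$. We take the curvature $\ka$ of a circle to be positive. In the slow time $\tau=\ep^4t$ the outward velocity of $\Gamma$ is then formally
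\begin{equation}\label{V0}
V_0=\ka_{ss}+\tfrac12\ka^3+\Lambda\ka,\qquad \Lambda=\frac{m_0}{m_1^2}\,\frac{\sigma_\Gamma-\sigma_1^*}{\ep}+O(1).
\end{equation}
Let $d=\sigma_{\Gamma_0}-\sigma_1^*$ be the density excess of the initial interface $\Gamma_0$. If $d>0$, the curve lengthens by a regularized motion against curvature.

The closest earlier result is the main theorem of Chen and Promislow \cite{CP1}. It gives convergence to a circular bilayer for data within $\ep^{5/2}$ of a bilayer whose interface is $\delta$-close to a circle in $H^3$, provided $|d|\lesssim\delta\ep^{1/2}$. They single out this last condition as the main restriction. It makes the reduced energy, which is comparable to $\int(\ka-2\pi/|\Gamma|)^2\dd s+d^2/\ep$, small. Their companion paper \cite{CP2} allows $|d|\le\delta$, but only as long as the interface keeps bounded curvature and stays away from self-intersection. It also cites numerical evidence of defect formation when $d$ is of order one.

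We determine the range of $d$ for which global stability holds.
\begin{itemize}
\item Theorem \ref{thm-stable}. If $d\le\delta\ep^{1/3}$, then the solution remains a nearly circular bilayer and converges to an equilibrium at the rate $e^{-c\ep^4t}$. A deficit $d<0$ may be of order one, as long as \eqref{PSC} holds and the equilibrium radius is positive. The data may lie at distance $\ep^{7/4}$ from the bilayer.
\item Theorem \ref{thm-fold}. If $C_0\ep^{1/3}\le d\le d_0$, then some data satisfying all the other hypotheses reach self-contact. The solution remains a bilayer until two of its arcs are $O(\ep|\log\ep|)$ apart, the scale on which their tails interact.
\end{itemize}
The constants $\delta$ and $C_0$ do not match, and we make no claim about the evolution after contact.

The exponent has a simple explanation. Under \eqref{V0} the curve wrinkles with wavelength $\ell\sim(\ep/d)^{1/2}$, and it must absorb a length of order $d$. A single fold uses a length of order $\ell$. Folding therefore becomes possible when $d\gtrsim\ell$, that is, when $d\gtrsim\ep^{1/3}$.

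At the threshold the reduced energy is of order $\ep^{-1/3}$. We therefore need a reduction of \eqref{flow} to \eqref{V0} that tolerates unbounded curvature, and ours allows curvatures up to a small multiple of $\ep^{-1/2}$. It replaces the nonlinear projection of \cite{CP1,CP2} by a feedback term in the velocity. This device is modeled on the phase adaptation used for travelling waves by Stannat and coauthors, see \cite{SS}. Stability then comes from the monotonicity of the product of the energy and a tilt excess. Tilt excesses are familiar from the relative entropy method \cite{FLS}, and Miura and Rupp \cite{MR} combine one with the bending energy to preserve graphicality under the elastic flow. For self-contact we place a packet of wrinkles on a short arc, and show that it approaches a periodic Euler elastica that crosses itself.

Loss of embeddedness is known for elastic flows that start close to a self-touching curve, see \cite{MMR}. Here it occurs for data that converge to a circle. Approximate solutions combined with spectral estimates underlie the sharp interface limits of the Cahn--Hilliard equation \cite{ABC} and of phase field Willmore flows \cite{Ch}. In those works the interface follows a fixed smooth solution of the limiting flow, whereas \eqref{V0} has no smooth limit in our regime.

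Section \ref{sec-coord} introduces the local coordinates. Section \ref{sec-bilayer} constructs refined bilayers and proves a nonlinear coercivity estimate, and Section \ref{sec-dyn} derives the interface dynamics. The two theorems are stated and proved in Sections \ref{sec-stable} and \ref{sec-fold}. Two one-dimensional computations are placed in the Appendix.

\subsection{Notation}
\begin{enumerate}
\item We fix a compact interval $\cI_R\subset(0,R_\Omega)$ of radii. We also fix a compact interval $\cI_\sigma$ with $\sigma_1^*$ in its interior, on which \eqref{PSC} holds. Then \eqref{PSC} holds uniformly on some bounded open interval $\cI'_\sigma\supset\cI_\sigma$.
\item We choose, in this order, a large integer $N$, a large constant $A$, and small constants $\rho,\delta,\ep_0$. The constants $c,C$, and those implied by $\lesssim$, $\sim$ and $O(\cdot)$, are independent of $\rho$, $\delta$ and $\ep\in(0,\ep_0)$.
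\item The symbol $\|\cdot\|$ denotes the $L^2$ norm, over $\Omega$ or $\Gamma$ according to the argument. The inner norm is given by $\|v\|_{\Hin}^2=\|v\|^2+\ep^4\|v\|_{H^2}^2$. A dot denotes $\mathrm d/\mathrm d\tau$.
\item For a curve of length $L$ we set $\bar\ka=2\pi/L$, $\tilde\ka=\ka-\bar\ka$ and $X=\|\tilde\ka\|^2$. The mean-zero primitive $\theta$ of $\tilde\ka$ is the deviation of the tangent angle from that of a circle.
\end{enumerate}

\section{Admissible interfaces and local coordinates}\label{sec-coord}
\begin{defn}\label{def-adm}
A smooth, simple, contractible closed curve $\Gamma\subset\Omega$ is admissible if
\begin{enumerate}
\item[(a)] $\pi\min\cI_R<L<2\pi R_\Omega$ and $\sigma_\Gamma\in\cI_\sigma'$;
\item[(b)] $\|\ka\|_\infty^2+\|\ka_s\|_\infty<\rho/\ep$;
\item[(c)] its reach, that is, its normal injectivity radius, exceeds $A\ep|\log\ep|$.
\end{enumerate}
\end{defn}

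Let $s$ be arc length and $\mbn$ the outer normal. We use the coordinates $x=\gamma(s)+\ep z\mbn(s)$ for $|z|<A|\log\ep|$, and write
\[
K=\ep\ka,\qquad \p=\ep\p_s,\qquad J=1+zK,\qquad \omega=\|K\|_\infty .
\]
Thus $\ep\lesssim\omega\le(\rho\ep)^{1/2}$ and $|\p K|\le\rho\ep$. The Laplacian splits as
\begin{equation}\label{Lap}
\ep^2\Delta=\Delta_K+\Delta_g,\qquad \Delta_K=\p_z^2+KJ^{-1}\p_z,\qquad \Delta_g=J^{-1}\p\,(J^{-1}\p\,\cdot).
\end{equation}

Fix an even cut-off $\chi$, equal to one on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. A profile $G$ that converges exponentially to $G^\infty$ as $|z|\to\infty$ is regarded as the function $G^\infty+\chi\big(z/(A|\log\ep|)\big)(G-G^\infty)$ on $\Omega$. For large $A$ the resulting errors are $O(\ep^{N+5})$ with their derivatives, and we do not display them. The cut-off $\psi_j$ are renormalized.

If $\Gamma$ moves with normal velocity $V$ in the slow time, then along normal trajectories
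\begin{equation}\label{kin}
\p_\tau(\mathrm ds)=\ka V\dd s,\qquad \p_\tau\ka=-V_{ss}-\ka^2V .
\end{equation}
At a fixed $x$ we have $\p_\tau z=-V/\ep$, and the foot point of $x$ slides along $\Gamma$ with speed $\ep zV_s/J$.

We often use the Gagliardo--Nirenberg product estimate for periodic functions, whose constant does not depend on the period:
\begin{equation}\label{GN}
\|\p_s^{j_1}g\cdots\p_s^{j_k}g\|\lesssim\|g\|_\infty^{k-1}\,\|\p_s^{j_1+\dots+j_k}g\|.
\end{equation}

\section{Bilayer distributions and coercivity}\label{sec-bilayer}
\subsection{Bilayer distributions}
Let $\mrF_K$ denote $\mrF$ with $\ep^2\Delta$ replaced by $\Delta_K$, where $K$ is a parameter. The next lemma is a version of the radial construction of \cite{DHPW}. It is proved in the Appendix.

\begin{lemma}\label{lem-profile}
For bounded $\sigma$ and small $\ep$ there are polynomials in $K$ of degree at most $2N+6$,
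\[
U=\sum_jK^jU_j(z;\sigma),\qquad \mathsf c=\sum_{j\ \mathrm{odd}}K^j\mathsf c_j(\sigma),
\]
with coefficients smooth in $(\ep\sigma,\ep)$, such that for some $\nu>0$
\[
\mrF_K(U)=\ep\sigma+\mathsf c\,U_z+O(|K|^{2N+7}e^{-\nu|z|})\qquad\text{if } |K|(1+|z|)\le\tfrac12 .
\]
Each $U_j$ has the parity of $j$. With all their derivatives, the $U_j$ converge exponentially as $|z|\to\infty$, to a constant $U^\infty$ if $j=0$ and to zero otherwise. Moreover
\begin{gather*}
U_0=\phi_0+\ep\phi_1+O(\ep^2),\qquad U_1=O(\ep),\\
\mathsf c_1=\ep m_0m_1^{-2}(\sigma-\sigma_1^*)+O(\ep^2),\qquad \mathsf c_3=\tfrac12+O(\ep).
\end{gather*}
\end{lemma}

For admissible $\Gamma$ we define $\Phi_\Gamma=U(z;K(s),\sigma)$, where $\sigma$ is fixed by the mass constraint
\begin{equation}\label{mass}
|\Omega|\frac{U^\infty-b_-}\ep+\int_\Gamma m(K,\sigma)\dd s=M_0,\qquad m=\int(U-U^\infty)J\dd z .
\end{equation}
The first term is $\nu_b\sigma+O(\ep)$. The function $m=m_0+O(\ep+K^2)$ is even in $K$, and $\p_\sigma m=O(\ep)$. So \eqref{mass} has a unique bounded solution $\sigma=\sigma_\Gamma+O(\ep)$. Since $\p_KU=O(\omega)$, it follows that
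\begin{equation}\label{compare}
\|\Phi_\Gamma-\Phi_\Gamma^0\|_{\Hin}\lesssim\ep^2+\ep^{3/2}\omega\big(\|\ka\|+\ep^2\|\ka_{ss}\|\big).
\end{equation}
Let $\bar\sigma(L)$ solve \eqref{mass} with $K$ replaced by $\ep\bar\ka$. Expanding $m$ about $\ep\bar\ka$ gives $|\sigma-\bar\sigma|\lesssim\ep^2X$. We now specify the $O(1)$ term in \eqref{V0} by setting
\[
\la(L)=\frac{\mathsf c(\ep\bar\ka,\bar\sigma(L))}{\ep^3\bar\ka},\qquad \Lambda(L)=\la(L)-\tfrac12\bar\ka^2 .
\]
The expansion of $\Lambda$ in \eqref{V0} holds in $C^1$ with respect to $L$. In particular $-\la'(L)\sim\ep^{-1}$. The residual is measured by
\begin{equation}\label{Q}
Q:=\|V_0\|+\|\ka_{ss}\|+\|\ka\|_\infty\|\tilde\ka\|\lesssim\|\ka_{ss}\|+\ep^{-1}\|\ka\| .
\end{equation}

\begin{lemma}\label{lem-res}
Let admissible curves move with velocity $V=V_0+f$, where $\|f_{ss}\|\lesssim\ep^{-3/2}\|f\|$. Then, up to a spatial constant,
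\[
\p_t\Phi_\Gamma+\mrF(\Phi_\Gamma)=-\ep^3m_1f\psi_1+\mathscr R,
\]
where
\[
\ep^{-7/2}\|\mathscr R\|\lesssim\omega\big(Q+\|f\|+\ep^2\|\p_s^4\ka\|\big)+\ep^N .
\]
\end{lemma}
\begin{proof}
Apart from constants, every term decays exponentially in $z$. Its $L^2(\Omega)$ norm is therefore bounded by $\ep^{1/2}$ times an $L^2(\Gamma)$ norm, and we estimate the latter.

Put $\mu_K=W'(U)-\Delta_KU$. By \eqref{Lap},
\[
\mrF(\Phi_\Gamma)-\mrF_K(U)=-\Delta_g\mu_K+\big(\Delta_K-W''(U)+\ep\eta_1\big)\Delta_gU+\Delta_g^2U .
\]
We have $\p_K\mu_K=-\phi_0'+O(\omega)$ and $\p_KU=O(\omega)$. So the right side is $\phi_0'\p^2K+O(\omega)(|\p^2K|+|\p^4K|)$, plus products of at least two derivatives of $K$ of total order two or four. By \eqref{GN} it equals $\ep^3\ka_{ss}\phi_0'$, up to an error of size $\ep^3\omega(\|\ka_{ss}\|+\ep^2\|\p_s^4\ka\|)$.

Next, $\mathsf c/K-K^2/2$ is a function of $(K^2,\sigma)$ whose first derivatives are $O(\ep)$. The definition of $\Lambda$ then gives
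\[
\big|\ep^{-3}\mathsf c(K,\sigma)-\tfrac12\ka^3-\Lambda\ka\big|\lesssim\ep|\ka|\big(|\ka^2-\bar\ka^2|+X\big).
\]
The $L^2$ norm of the right side is $O(\omega Q)$.

Finally, by \eqref{kin},
\[
\ep^{-3}\p_t\Phi_\Gamma=-VU_z+\ep^2\p_KU\,\big(-V_{ss}-\ka^2V+\ep zJ^{-1}\ka_sV_s\big)+\ep\dot\sigma\,\p_\sigma U .
\]
Differentiating \eqref{mass} gives $\ep|\dot\sigma|\lesssim\|V\|+\ep^2\|V_{ss}\|$. Since $\p_\sigma U=O(\ep)$, the last two terms have size $\omega(\|V\|+\ep^2\|V_{ss}\|)$. By \eqref{GN},
\begin{equation}\label{Vss}
\|V_{ss}-\p_s^4\ka\|\lesssim\ep^{-1}\|\ka_{ss}\|+\ep^{-3/2}\|f\| .
\end{equation}
We add the three contributions and use $U_z=\phi_0'+O(\ep)$ and Lemma \ref{lem-profile}.
\end{proof}

\subsection{Nonlinear coercivity}
For a function $v$ on $\Omega$ let $a_j(s)=\int v\psi_j\dd z$, $j=0,1$, be its pearling and meander amplitudes. Let $\Pi$ be the orthogonal projection of $L^2(\Gamma)$ onto the modes $e^{2\pi iks/L}$ with $|k|\le\ep^{-3/4}$. In the next lemma and its proof, all norms and derivatives refer to the stretched variable $x/\ep$.

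\begin{lemma}\label{lem-coer}
Let $\rho$ be small, let $\Gamma$ be admissible, and write $\Phi=\Phi_\Gamma$. If $\|v\|_{H^2}\le1$ and $\|v\|^2+\|\p^2K\|^2\le\rho\ep$, then
\[
\big\langle\mrF(\Phi+v)-\mrF(\Phi)+\ep(\Pi a_1)\psi_1,\,v\big\rangle\ge c\,\ep\|v\|^2 .
\]
\end{lemma}
\begin{proof}
Put $\cL=-\Delta+W''(\Phi)$, so that $\|v\|_{H^2}\lesssim\|\cL v\|+\|v\|$. Call a term negligible if, for each fixed $\alpha>0$ and small $\ep$, it is bounded by $\alpha\|\cL v\|^2+C_\alpha\rho\ep\|v\|^2$. In particular $\int v^4\lesssim\|v\|^2\|v\|_{H^1}^2$ and $\omega\int|v|^3$ are negligible.

Let $n_1=W'(\Phi+v)-W'(\Phi)-W''(\Phi)v$ and $n_2=(W''(\Phi+v)-W''(\Phi))v$. Both are $O(v^2)$, and
\begin{align*}
\langle\mrF(\Phi+v)-\mrF(\Phi),v\rangle={}&\langle\cL v+n_1,\cL v+n_2-\ep\eta_1v\rangle+\langle\mu_K-\Delta_gU,n_2\rangle\\
&+\ep\eta_d\langle W''(\Phi)v+n_1,v\rangle .
\end{align*}
Here $\|\Delta_gU\|\lesssim\omega\|\p^2K\|\le\rho\ep$ and $\mu_K=\ep\mrL_0\phi_1-K\phi_0'+O(\omega^2)$. Up to negligible terms, the right side is therefore
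\begin{equation}\label{form}
\|\cL v\|^2+\ep\int qv^2-\int K\phi_0'W'''(\phi_0)v^2,\qquad q=\eta_dW''(\phi_0)+W'''(\phi_0)\mrL_0\phi_1 .
\end{equation}

Write $v=a_0\psi_0+a_1\psi_1+w$ and $\mathsf e=\|\cL v\|+\omega\|v\|$. Near $\Gamma$, the operator $\cL$ differs from $\mrL_0-\p^2$ by a second order operator with coefficients $O(\omega(1+|z|))$. Integrating $\cL v$ against $\psi_j$ in $z$ gives
\begin{equation}\label{amp}
\|\la_ja_j-\p^2a_j\|\lesssim\mathsf e .
\end{equation}
Hence $\|\cL(a_j\psi_j)\|\lesssim\mathsf e$, and so $\|\cL w\|\lesssim\mathsf e$. On each normal segment $w$ is orthogonal to $\psi_0$ and $\psi_1$. The spectral gap of $\mrL_0$ persists on these long segments, by a partition of unity in $z$. Also $J=1+o(1)$ there, while $W''(\Phi)\ge c$ away from $\Gamma$. Thus $\langle\cL w,w\rangle\ge c\|w\|^2$, and $\|w\|\lesssim\mathsf e$.

The function $\phi_0'W'''(\phi_0)$ is odd. So the last integral in \eqref{form} is a constant multiple of $\int Ka_0a_1$, plus $O(\omega\mathsf e\|v\|)$. It is negligible, because \eqref{amp} and an integration by parts give
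\begin{align*}
\la_0\int Ka_0a_1&=\int K(a_1\p^2a_0-a_0\p^2a_1)+O(\omega\mathsf e\|v\|)\\
&=O\big(\|\p K\|_\infty\|v\|_{H^2}^2+\omega\mathsf e\|v\|\big).
\end{align*}

Testing $\mrL_0\psi_j=\la_j\psi_j$ with $z\psi_j'$ and with $\psi_j$ gives $\frac12\int z\phi_0'W'''(\phi_0)\psi_j^2=\int\psi_j'^2$. Therefore
\[
\int q\psi_j^2\dd z=\eta_d\la_j+\sigma\int W'''(\phi_0)B_1\psi_j^2\dd z .
\]
For $j=0$ this is uniformly positive by \eqref{PSC}. For $j=1$ it vanishes, since $W'''(\phi_0)\phi_0'^2=-\mrL_0\phi_0''$. The cross term vanishes by parity. Up to negligible terms, the pairing in the lemma is thus at least
\[
\|\cL v\|^2+c\,\ep\|a_0\|^2+\ep\|\Pi a_1\|^2 .
\]
The modes removed by $\Pi$ have stretched wave number $\gtrsim\ep^{1/4}$. So \eqref{amp} gives $\ep\|a_1-\Pi a_1\|^2\lesssim\mathsf e^2$. Consequently
\[
\ep\|v\|^2\lesssim\ep\|a_0\|^2+\ep\|\Pi a_1\|^2+\|\cL v\|^2+\rho\ep\|v\|^2 ,
\]
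and the result follows for small $\rho$.
\end{proof}

\section{Dynamics of the interface}\label{sec-dyn}
\subsection{Tracking the solution}
Given a solution $u$ of \eqref{flow} and an admissible curve $\Gamma(0)$, we define $\Gamma(\tau)$ by
\begin{equation}\label{track}
V=V_0+f,\qquad f=-\frac{1}{m_1\ep^2}\,\Pi\int v\psi_1\dd z,\qquad v=u-\Phi_\Gamma .
\end{equation}
This is a quasilinear fourth order parabolic equation with a smoothing lower order term, so it is locally solvable. With a small constant $c_1$ fixed below, set
\[
Y^2=\ep^{-5}\big(\|v\|^2+c_1\ep\|\ep^2\Delta v\|^2\big)+\ep^2\|\ka_{ss}\|^2 .
\]
Then $\|\p_s^jf\|\lesssim\ep^{-3j/4}Y$. Our a priori assumption is
\begin{equation}\label{apriori}
\Gamma\text{ is admissible},\qquad Y^2<\rho\ep^{-2}.
\end{equation}
The pair $(u,\Gamma)$ can be continued as long as \eqref{apriori} holds. Indeed, \eqref{flow} is semilinear in $H^2$. For the curve, bounds on $L^{\pm1}$, $\Lambda$, $\|\ka\|$ and the derivatives of $f$ control all derivatives of $\ka$, by the interpolation estimates of \cite{DKS}.

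\begin{prop}\label{prop-red}
For small $\rho$, under \eqref{apriori},
\begin{align}
\dds\|\ka_{ss}\|^2+\|\p_s^4\ka\|^2&\lesssim\ep^{-2}Q^2+\ep^{-3}Y^2,\label{red1}\\
\ep^3\dds Y^2+cY^2&\lesssim\omega^2Q^2+\ep^{2N},\label{red2}\\
\|v(\tau)\|_{\Hin}&\lesssim\|v(0)\|_{\Hin}+\ep^{5/2}\Big(1+\sup_{[0,\tau]}Y\Big).\label{red3}
\end{align}
\end{prop}
\begin{proof}
By \eqref{kin},
\[
\frac12\dds\|\ka_{ss}\|^2=-\int V_{ss}\p_s^4\ka+\int V\big(-\ka^2\p_s^4\ka+\ka\ka_s\ka_{sss}-\tfrac12\ka\ka_{ss}^2\big).
\]
The last integral is $O(\ep^{-1}\|V\|\|\p_s^4\ka\|)$ by \eqref{GN}. Together with \eqref{Vss} this gives \eqref{red1}.

The perturbation $v$ has mean zero. By Lemma \ref{lem-res} it solves
\[
\p_tv=-\Pi_0\big(\mrF(\Phi_\Gamma+v)-\mrF(\Phi_\Gamma)+\ep(\Pi a_1)\psi_1+\mathscr R\big).
\]
If $\rho\ll c_1$, then \eqref{apriori} implies the hypotheses of Lemma \ref{lem-coer}. It also implies $\|\mrF(\Phi_\Gamma+v)-\mrF(\Phi_\Gamma)-\ep^4\Delta^2v\|\lesssim\|v\|_{\Hin}$. Testing with $v$ and with $\ep^4\Delta^2v$, and interpolating, we obtain
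\begin{align}
\ddt\|v\|^2+c\,\ep\|v\|^2&\lesssim\ep^{-1}\|\mathscr R\|^2,\label{v1}\\
\ddt\|\ep^2\Delta v\|^2+\|\ep^2\Delta v\|^2&\lesssim\|v\|^2+\|\mathscr R\|^2,\label{v2}
\end{align}
with constants independent of $c_1$. Here
\[
\ep^{-7}\|\mathscr R\|^2\lesssim\omega^2Q^2+\ep Y^2+\rho\ep^5\|\p_s^4\ka\|^2+\ep^{2N}.
\]
Add \eqref{v1}, \eqref{v2} and \eqref{red1} with the weights $\ep^{-6}$, $c_1\ep^{-5}$ and $\ep^5$. For small $c_1$ the term $\|v\|^2$ from \eqref{v2} is absorbed. For small $\rho$ the term $\|\p_s^4\ka\|^2$ from $\mathscr R$ is absorbed as well. Since $\ep\|\ka_{ss}\|\lesssim\omega Q$, we get \eqref{red2}.

Now let $Z=\ep^{-5}\|\ep^2\Delta v\|^2+\ep^2\|\ka_{ss}\|^2$. By \eqref{Q} we have $\ep^3Q^2\lesssim1+Y^2$. Adding \eqref{v2} and \eqref{red1} with the weights $\ep^{-5}$ and $\ep^6$ gives $\mathrm dZ/\mathrm dt+Z\lesssim1+Y^2$. This proves \eqref{red3}.
\end{proof}

\subsection{Nearly circular interfaces}
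Suppose that
\begin{equation}\label{Rstar}
R_*:=\frac{M_0-\nu_b\sigma_1^*}{2\pi m_0}\in\cI_R .
\end{equation}
Then $\la$ has a unique zero $L_*=2\pi R_*+O(\ep)$. Define the reduced energy
\[
E=\tfrac12X+\int_L^{L_*}\la(L')\dd L'\sim X+\ep^{-1}(L-L_*)^2 .
\]
We split the velocity as
\[
V_0=G+\la\ka,\qquad G=\ka_{ss}+\bar\ka^2\tilde\ka+\tfrac32\bar\ka\tilde\ka^2+\tfrac12\tilde\ka^3 .
\]
By \eqref{kin},
\begin{equation}\label{diss}
\dot L=\int\ka V,\qquad \tfrac12\dot X=-\int GV,\qquad \dot E=-\int V_0V .
\end{equation}
The following estimates need a small slope, but not a small curvature.

\begin{lemma}\label{lem-geo}
There is $\theta_0>0$ such that every admissible curve with $\|\theta\|_\infty\le\theta_0$ satisfies $\int G\ka\le0$ and
\begin{gather*}
|\la|+E^{1/2}\lesssim\|V_0\|,\qquad \|\ka_s\|^2\lesssim(X^{1/2}+X)\|V_0\|,\\
Q\lesssim(1+X^{1/2})\|V_0\| .
\end{gather*}
\end{lemma}
\begin{proof}
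Since the curve is closed, $\int e^{i(\bar\ka s+\theta)}\dd s=0$. So the Fourier modes $\pm1$ of $\tilde\ka$ are $O(\theta_0\|\tilde\ka\|)$. For small $\theta_0$ this gives $\|\ka_s\|^2\ge3\bar\ka^2X$, and hence $\|\ka_{ss}\|\ge3\bar\ka^2\|\tilde\ka\|$. Applying \eqref{GN} to $\theta$ gives $\|\tilde\ka^2\|\lesssim\theta_0\|\ka_s\|$ and $\|\tilde\ka^3\|\lesssim\theta_0^2\|\ka_{ss}\|$. Therefore $\|\ka_{ss}\|\lesssim\|G\|$, and
\[
\int G\ka=-\|\ka_s\|^2+\tfrac52\bar\ka^2X+2\bar\ka\int\tilde\ka^3+\tfrac12\int\tilde\ka^4\le0 .
\]
In the same way $\int G\tilde\ka\le-\frac12\|\ka_s\|^2$, so that
\begin{equation}\label{ks}
\tfrac12\|\ka_s\|^2\le X^{1/2}\|V_0\|+\la X .
\end{equation}
The first variations of $L$ and $\int\ka^2$ under dilation yield
\begin{equation}\label{dil}
\int V_0\,\gamma\cdot\mbn\dd s=\la L+\tfrac12X .
\end{equation}

We claim that $|\la|+X\lesssim\|V_0\|$. For $\la\ge0$ this follows from \eqref{dil}. For $\la<0$, note that $X\lesssim\|\ka_s\|^2$ and $X\le\|\theta\|\|\ka_s\|$ imply $X^{3/2}\lesssim\|\ka_s\|^2$. Then \eqref{ks} bounds $X$, and \eqref{dil} bounds $\la$.

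The claim and \eqref{ks} give the estimate of $\|\ka_s\|$. That estimate gives $X^{1/2}\lesssim\|V_0\|$ if $X\le1$, and the claim gives it if $X\ge1$. Hence $E^{1/2}\lesssim\|V_0\|$. Finally $\|\ka_{ss}\|\lesssim\|V_0\|+|\la|\|\ka\|$, and by interpolation $\|\tilde\ka\|_\infty\|\tilde\ka\|\lesssim\|\ka_s\|\|\tilde\ka\|\le\|\theta\|\|\ka_{ss}\|$. These two inequalities bound $Q$.
\end{proof}

\section{Nonlinear stability up to the threshold}\label{sec-stable}
\begin{thm}\label{thm-stable}
For each sufficiently small $\delta>0$ there is $\ep_0>0$ such that the following holds for $\ep\in(0,\ep_0)$. Let $R_0\in\cI_R$, and let $\Gamma_0$ be the polar graph $r=R_0+p(\vartheta)$. Let $u_0\in H^2(\Omega)$ have mass $\ep M_0$, where $M_0$ satisfies \eqref{Rstar}. Assume that
\begin{equation}\label{hyp1}
\|p\|_{H^3}\le\delta,\qquad \|u_0-\Phi^0_{\Gamma_0}\|_{\Hin}\le\ep^{7/4},\qquad \sigma_{\Gamma_0}\in\cI_\sigma,
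\end{equation}
and that
\begin{equation}\label{hyp2}
\sigma_{\Gamma_0}-\sigma_1^*\le\delta\ep^{1/3}.
\end{equation}
Then the solution of \eqref{flow} is global and has the following properties.
\begin{enumerate}
\item There are admissible curves $\Gamma(\tau)$ such that, for all times,
\[
\|u-\Phi^0_{\Gamma}\|_{\Hin}\le C\ep^{7/4},\qquad \|\theta\|_\infty\le C\delta^{1/4}.
\]
\item For every $T>0$ their normal velocity satisfies
\[
\int_0^T\|V-V_0\|^2\dd\tau\le C\ep^{3/4}\int_0^T\|V_0\|^2\dd\tau+C\ep^{3/2}(1+T).
\]
\item There is an equilibrium $u_*$, depending on the data only through $M_0$, and a translate $u_\infty$ of $u_*$ such that
\[
\|u(t)-u_\infty\|_{\Hin}\le Ce^{-c\ep^4t}.
\]
Moreover $\|u_*-\Phi^0_{\Gamma_*}\|_{\Hin}\le C\ep^2$ for a circle $\Gamma_*$ of radius $R_*+O(\ep)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\Gamma(0)$ be obtained by deleting the Fourier modes of $p$ above $\ep^{-1}$. This changes $p$ by $O(\ep^{5/2-j})$ in $C^j$ for $j\le2$, and so changes $\Phi^0_{\Gamma_0}$ by $o(\ep^{7/4})$ in $\Hin$. We start \eqref{track} from $\Gamma(0)$. By \eqref{compare}, at $\tau=0$ we have
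\[
X\lesssim\delta^2,\qquad \|\ka_{ss}\|\lesssim\ep^{-1},\qquad \|v\|_{\Hin}\lesssim\ep^{7/4},\qquad Y\lesssim\ep^{-3/4}.
\]
Put $X_1=\ep^{-1/3}$ if $L(0)<L_*$, and $X_1=1$ otherwise. We work on the maximal interval on which \eqref{apriori} holds, $L$ is within $\ep^{1/4}$ of the segment between $L(0)$ and $L_*$, and
\begin{equation}\label{boot}
\|\theta\|_\infty<\theta_0,\qquad X<X_1,\qquad Y<\ep^{-5/6}.
\end{equation}
Steps 1--3 improve each of these conditions, so the interval is $[0,\infty)$.

\medskip\noindent{\it Step 1. Regularity and dissipation.}
We have $\|\ka\|\lesssim\ep^{-1/6}$ and $\|\ka_{ss}\|^2\le\|\ka\|\|\p_s^4\ka\|$. So \eqref{red1} and \eqref{Q} give
\[
\dds\|\ka_{ss}\|^2+c\,\ep^{1/3}\|\ka_{ss}\|^4\lesssim\ep^{-2}\|\ka_{ss}\|^2+\ep^{-14/3}.
\]
Thus $\|\ka_{ss}\|+Q\lesssim\ep^{-5/4}$. By interpolation and \eqref{red2},
\begin{equation}\label{reg}
\|\ka\|_\infty\lesssim\ep^{-7/16},\qquad \|\ka_s\|_\infty\lesssim\ep^{-47/48},\qquad Y\lesssim\ep^{-3/4}.
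\end{equation}
For small $\theta_0$ the curve is $C^1$-close to a circle that embeds in $\Omega$, so its reach is $\gtrsim\|\ka\|_\infty^{-1}$. This improves conditions (b) and (c) of Definition \ref{def-adm}, and the bound on $Y$.

By \eqref{reg} and Lemma \ref{lem-geo},
\begin{equation}\label{wQ}
\omega^2Q^2\lesssim\ep^{9/8}X_1\|V_0\|^2\le\ep^{3/4}\|V_0\|^2 .
\end{equation}
Introduce
\[
\cE=E+\ep^{5/2}Y^2,\qquad \cD^2=\|V_0\|^2+\ep^{-1/2}Y^2 .
\]
Combining \eqref{diss}, \eqref{red2}, \eqref{wQ} and Lemma \ref{lem-geo}, we find
\begin{equation}\label{energy}
\dot\cE\le-c\cD^2+\ep^{2N-1},\qquad \cE\lesssim\cD^2,\qquad \cE(\tau)\le e^{-c\tau}\cE(0)+C\ep^{2N-1}.
\end{equation}

\medskip\noindent{\it Step 2. Shortening: $L(0)\ge L_*$.}
Let $E_+=\frac12X+\int_L^{L_*}\max(\la,0)\dd L'$, so that $E_+(0)\lesssim\delta^2$. When $\la\ge0$ we have $\dot E_+=\dot E\le\|f\|^2$. When $\la<0$, the sign of $\int G\ka$ gives
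\[
\dot E_+=-\int G(G+\la\ka+f)\le\|f\|^2 .
\]
Since $\cE(0)\lesssim\ep^{-1}$ and $X_1=1$, the estimates \eqref{red2}, \eqref{wQ} and \eqref{energy} give $\int_0^\tau\|f\|^2\lesssim\ep^{1/8}$ for $\tau\le\ep^{-1}$. At later times $E=o(1)$ by \eqref{energy}. So $E_+\lesssim\delta^2$ throughout. It follows that $\|\theta\|_\infty^2\lesssim X\lesssim\delta^2$ and $L\ge L_*-C\ep^{1/2}$. Also \eqref{energy} gives $L\le L(0)+C\ep^{1/2}$. This closes the argument in the shortening case.

\medskip\noindent{\it Step 3. Lengthening: $L(0)<L_*$.}
By \eqref{hyp2},
\begin{equation}\label{init}
L_*-L(0)\lesssim\delta\ep^{1/3},\qquad \cE(0)\lesssim\delta^2\ep^{-1/3}.
\end{equation}
So \eqref{energy} improves the conditions on $X$ and $L$, and only $\theta$ remains. Put $\theta_1=\delta^{1/2}$. Once $E\le\theta_1$, we have $\cE\le2\theta_1$ at all later times, and hence $\|\theta\|_\infty\lesssim\delta^{1/4}$. It suffices to show that $|\mbn-x/|x||<\theta_1$ on $\Gamma$ until that moment, since this implies $\|\theta\|_\infty\lesssim\theta_1$. We therefore argue on an initial interval on which $E\ge\theta_1$ and $|\mbn-x/|x||\le\theta_1$.

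Extend the normal of $\Gamma(0)$ to a field $\xi=(\cos\alpha(\vartheta),\sin\alpha(\vartheta))$ that is constant on rays. Then $|\alpha-\vartheta|+|\alpha'-1|\lesssim\delta$ and $\operatorname{div}\xi=\alpha'\cos(\alpha-\vartheta)/r$. Let $\psi$ be the angle from $\xi$ to $\mbn$. On $\Gamma$, both $1/r$ and $\vartheta_s$ equal $\bar\ka+O(\theta_1)$, and so
\begin{equation}\label{xi}
\operatorname{div}\xi=\bar\ka^2\,\gamma\cdot\mbn+O(\theta_1),\qquad \psi_s=\tilde\ka+O(\theta_1).
\end{equation}
Define the excess
\[
S=\int_\Gamma(1-\xi\cdot\mbn)\dd s+|L-L_*|\sim\|\psi\|^2+|L-L_*| .
\]
We show that $S\cE$ does not increase.

First, $S$ grows slowly. By the divergence theorem, \eqref{xi} and \eqref{dil},
\[
\dds\int_\Gamma\xi\cdot\mbn=\int_\Gamma V\operatorname{div}\xi=\la\bar\ka^2L+\tfrac12\bar\ka^2X+O(\theta_1\cD).
\]
If $L\le L_*$, then $\la\ge0$ and $S=L_*-\int\xi\cdot\mbn$. If $L>L_*$, then $\la<0$ and $S=2L-L_*-\int\xi\cdot\mbn$. In the second case, $\int G\ka\le0$ and $\|f\|\lesssim\ep^{1/4}\cD$ give
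\[
\dot L\le\la\|\ka\|^2+\|\ka\|\|f\|\le\la\bar\ka^2L+C\ep^{1/12}\cD .
\]
In both cases, at almost every time,
\begin{equation}\label{Sdot}
\dot S\le C\theta_1\cD .
\end{equation}

Second, a small excess forces a large dissipation:
\begin{equation}\label{Loj}
\cE\lesssim\theta_1^{-1/2}S\,\cD .
\end{equation}
To see this, note that $\cE\le2E$ by \eqref{reg}. If $X\le E$, then $E\lesssim|\la||L-L_*|\lesssim S\cD$. If $X\ge E\ge\theta_1$, then \eqref{xi} gives $X\le2\int\tilde\ka\psi_s\le2\|\ka_s\|\|\psi\|$. By Lemma \ref{lem-geo},
\[
X^2\lesssim S(X^{1/2}+X)\cD\lesssim\theta_1^{-1/2}SX\cD ,
\]
which again gives \eqref{Loj}.

Since $\cD^2\gtrsim\theta_1$, the term $\ep^{2N-1}$ in \eqref{energy} can be absorbed. By \eqref{Sdot} and \eqref{Loj},
\[
\dds(S\cE)\le\big(C\theta_1^{1/2}-c\big)S\cD^2\le0 .
\]
The powers of $\ep$ in \eqref{init} cancel in the product, so $S\cE\lesssim\delta^3$. In particular $S\le\cE$, and
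\[
\|\psi\|_\infty^4\lesssim\|\psi\|^2\big(\|\psi\|^2+\|\psi_s\|^2\big)\lesssim S\cE\lesssim\delta^3 .
\]
Hence $|\mbn-x/|x||\le C\delta^{3/4}<\theta_1$, as required.

The solution is therefore global. Statement (1) follows from \eqref{red3}, \eqref{compare} and \eqref{reg}. Statement (2) follows by integrating \eqref{red2} and using \eqref{wQ}.

\medskip\noindent{\it Step 4. An equilibrium with a spectral gap.}
In Steps 4 and 5 we use the stretched variable, and $\dist$ refers to $H^2$. Let $\Gamma_*$ be a circle of length $L_*$, and let $\mathcal C$ be the set of translates of $\Phi_{\Gamma_*}$. Up to fixed powers of $\ep$, the quantity $\cE^{1/2}$ bounds $|L-L_*|$, $\|\tilde\ka\|_{H^2}$ and $\|v\|_{H^2}$, and hence $\dist(u,\mathcal C)$. By \eqref{energy} there are $c_2>0$ and an integer $m$, with $m$ independent of $N$, such that
\begin{equation}\label{attract}
\dist(u(t),\mathcal C)\le\ep^{-m}\big(D_0e^{-c_2\ep^4t}+\ep^N\big).
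\end{equation}
Here $D_0=1$ for the data of the theorem. For any data of mass $\ep M_0$ with $\dist(u_0,\mathcal C)\le\ep$ we may take $D_0=\dist(u_0,\mathcal C)$, by running Steps 1 and 2 from a translate of $\Gamma_*$.

The orbit starting at $\Phi_{\Gamma_*}$ is bounded in $H^2$, and so precompact by parabolic smoothing. Since \eqref{flow} is a gradient flow, its limit set contains an equilibrium $u_*$, and $\dist(u_*,\mathcal C)\le\ep^{N-m}$. After enlarging $m$, we may therefore redefine $\mathcal C$ in \eqref{attract} as the set of translates of $u_*$. We now fix $N=10m+20$.

Let $\mathbb L=\Pi_0\mrF'(u_*)$, acting on mean-zero functions. It is self-adjoint, and the quadratic form of $\mathbb L+C$ is uniformly equivalent to $\|\cdot\|_{H^2}^2$. Its kernel contains $\p_1u_*$ and $\p_2u_*$, whose Gram matrix is comparable to $\ep^{-1}$ times the identity. The nonlinear remainder of $\mrF$ at $u_*$ is $O(\|v\|_{H^2}^2)$ in $L^2$. Let $\zeta$ be the lowest eigenvalue of $\mathbb L$ on the orthogonal complement of $\nabla u_*$, with normalized eigenfunction $\varphi$. We claim that $\zeta\ge c_2\ep^4/2$.

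Suppose not, and define $T$ by $e^{(c_2\ep^4-\zeta)T}=\ep^{-m-1}$. Then $T\le\ep^{-5}$ and $e^{|\zeta|T}\le\ep^{-m-1}$. For $t\le T$ we have $\|e^{-t\mathbb L}\|_{L^2\to H^2}\lesssim(1+t^{-1/2})\ep^{-m-1}$. By Duhamel's formula, the solution starting at $u_*+\ep^{N/2}\varphi$ satisfies
\[
u(T)=u_*+\ep^{N/2}e^{-\zeta T}\varphi+O(\ep^{N-3m-8}).
\]
Since $\varphi\perp\nabla u_*$, its distance from $\mathcal C$ is $\gtrsim\ep^{N/2}e^{-\zeta T}$. But \eqref{attract} bounds this distance by $C\ep\cdot\ep^{N/2}e^{-\zeta T}+\ep^{N-m}$. This contradiction proves the claim.

\medskip\noindent{\it Step 5. Convergence.}
By \eqref{attract}, $\dist(u(t),\mathcal C)\le\ep^6$ for $t\ge t_*:=C\ep^{-4}|\log\ep|$. For these times write $u=u_*(\cdot-x_0(t))+v$ with $v\perp\nabla u_*(\cdot-x_0)$. Then $\|v\|_{H^2}\lesssim\ep^6$, and Step 4 gives $\langle\mathbb Lv,v\rangle\gtrsim\ep^4\|v\|^2_{H^2}$ for the translated operator. Testing the equation with $v$ and with $\nabla u_*(\cdot-x_0)$ gives
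\[
\ddt\|v\|^2+c\,\ep^4\|v\|_{H^2}^2\le0,\qquad \Big|\frac{\mathrm dx_0}{\mathrm dt}\Big|\lesssim\|v\|_{H^2}^2 .
\]
So $\|v\|$ decays and $x_0$ converges, both at the rate $c\ep^4$. As in \eqref{v2}, the decay carries over to $\|v\|_{H^2}$. In the original variables, $\|u(t)-u_\infty\|_{\Hin}\lesssim\ep e^{-c\ep^4(t-t_*)}$ for $t\ge t_*$. At all times this norm is $O(\ep^{1/2})$ by statement (1). Decreasing $c$ gives (3).
\end{proof}

\section{Self-contact beyond the threshold}\label{sec-fold}
\subsection{A periodic model}
On the scale of the wrinkles, \eqref{V0} becomes
\begin{equation}\label{model}
\p_\tau\gamma=\big(\ka_{ss}+\tfrac12\ka^3+g(\tau)\ka\big)\mbn ,
\end{equation}
with $g$ initially close to one. For $g=1$ the linearization at a horizontal line is
\[
\cA=-\p_x^4-\p_x^2=\tfrac14-\big(\p_x^2+\tfrac12\big)^2 .
\]
Its fastest mode has wave number $k=1/\sqrt2$ and period $P=2\pi/k$. We call a curve periodic if $\gamma(x+P)=\gamma(x)+(P,0)$, and write $L[\gamma]$ for the length of one period. We set
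\[
e_\tau=e^{\tau/4},\qquad \hat e_\tau=e^{6\tau/25}.
\]
For $\tau$ bounded above, $\hat e_\tau^2\lesssim e_\tau\lesssim\hat e_\tau$. The next lemma, proved in the Appendix, says that periodic wrinkles cross themselves when they are fed from a large but finite supply of length.

\begin{lemma}\label{lem-cross}
There are $\beta,T>0$ and a periodic solution $\gamma_*$ of \eqref{model} on $(-\infty,T]$, with
\[
g=g_*:=1-(L[\gamma_*]-P)/\beta,
\]
such that $\gamma_*=(x,e_\tau\cos kx)+O(e_\tau^2)$ in every $C^j$, and $\gamma_*(\cdot,T)$ has a transversal self-crossing.
\end{lemma}

We need a growth estimate. Let $\mathcal B(\tau)$ be a differential operator of order at most four. Suppose that its coefficients, with enough $x$-derivatives, are bounded by a small function $\varsigma(\tau)$. Then $\langle\mathcal Bh,h\rangle_{H^j}\lesssim\varsigma\big(\|h\|_{H^j}^2+\|(\p_x^2+\frac12)h\|_{H^j}^2\big)$. So for any period, solutions of $h_\tau=(\cA+\mathcal B)h$ satisfy
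\begin{equation}\label{growth}
\|h(\tau)\|_{H^j}\le\exp\Big(\frac{\tau-\tau'}4+C\int_{\tau'}^\tau\varsigma\Big)\|h(\tau')\|_{H^j},\qquad \tau'\le\tau.
\end{equation}

\begin{lemma}\label{lem-family}
Let $R$ be large, $\tau_1=-9\log R$ and $T'\le T$. Let $g$ be continuous on $[\tau_1,T']$, with
\begin{equation}\label{gboot}
|g-g_*|\le e_\tau+R^{-1/2}.
\end{equation}
For $b\in[0,1]$ let $\gamma^b$ solve \eqref{model} with $\gamma^b(x,\tau_1)=(x,be_{\tau_1}\cos kx)$. Then the curves $\gamma^b$ exist and are uniformly immersed on $[\tau_1,T']$. With all derivatives in $x$ and $b$,
\begin{align}
\gamma^b&=(x,be_\tau\cos kx)+O\big(e_\tau^2+R^{-1/3}e_\tau\big),\label{fam1}\\
\gamma^1-\gamma_*&=O\Big(e_\tau e_{\tau_1}+e_\tau\int_{\tau_1}^\tau|g-g_*|\Big).\label{fam2}
\end{align}
\end{lemma}
\begin{proof}
While the curve is a small graph $h$, it solves $h_\tau=\cA h-(g-1)h_{xx}+\mathcal N(h)$, where $\mathcal N$ is quasilinear and at least quadratic. We have $\int_{\tau_1}^\tau|g-1|\lesssim e_\tau+R^{-1/3}$. So \eqref{growth} and a continuity argument give $\|h\|_{H^j}\lesssim e_\tau$ for $\tau\le-T_0$, where $T_0$ is a large constant.

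In this range the linearized evolution is bounded by $Ce^{(\tau-\tau')/4}$. Apply Duhamel's formula to $h-be_\tau\cos kx$, to its $b$-derivatives, and to the difference of the graphs of $\gamma^1$ and $\gamma_*$. This gives both estimates for the graphs. The horizontal velocity in \eqref{model} is quadratic in $h$, so they also hold for the parametrized curves.

On $[-T_0,T']$, the boundedness of $g$ and \eqref{kin} give $\dds(\frac12\int\ka^2+L)\lesssim\int\ka^2$. Also $L\ge P$. The estimates of \cite{DKS} use only the periodicity of $\ka$, and they bound all of its derivatives. So the solutions exist, and the linearized equations for normal graphs over them are uniformly parabolic with bounded coefficients. Gronwall's inequality carries \eqref{fam1} and \eqref{fam2} across this bounded interval.
\end{proof}

\subsection{Folding of the bilayer}
\begin{thm}\label{thm-fold}
Let $R_0$ lie in the interior of $\cI_R$. There are $C_0,d_0,\ep_0>0$ such that the following holds whenever $\ep\in(0,\ep_0)$ and
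\[
C_0\ep^{1/3}\le d\le d_0 .
\]
There are smooth data $p,u_0$ satisfying \eqref{Rstar} and \eqref{hyp1}, with $\|p\|_{H^3}\le C\ep^{1/12}$ and $\sigma_{\Gamma_0}=\sigma_1^*+d$, a time $t_c\le C|\log\ep|/(\ep d)^2$, and a continuous family of embedded curves $\Gamma$ starting from $\Gamma_0$, such that
\[
\|u-\Phi^0_\Gamma\|_{\Hin}\le C\ep^{3/2},\qquad \|\ka\|_\infty\le C(d/\ep)^{1/2}\qquad\text{for }0\le t\le t_c .
\]
At time $t_c$, two points of $\Gamma$ are joined by a chord of length $2A\ep|\log\ep|$ that is normal to $\Gamma$ at both ends.
\end{thm}
\begin{proof}
{\it Step 1. Scales.}
Let $R$ be an element of $k^{-1}\mathbb Z$ nearest to $R_0(m_0d/(m_1^2\ep))^{1/2}$. Set
\[
\ell=\frac{R_0}R,\qquad n=\frac{m_1^2\nu_b}{m_0^2\beta}\,\ep\ell^{-3}\sim\Big(\frac{d^3}{\ep}\Big)^{1/2}\sim dR .
\]
The number $n$ will be the number of wrinkles. We can make it as large as we wish by choosing $C_0$, and $nP\le R$ if $d_0$ is small. The constants below are independent of $C_0$ and $d_0$. Note that $\ep\lesssim R^{-2}$ and $R\gtrsim\ep^{-1/3}$.

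We measure length in units of $\ell$ and slow time in units of $\ell^4$, start the clock at $\tau_1=-9\log R$, and keep the same letters. The quantities $\|f\|$, $Q$ and $Y$ are all multiplied by $\ell^{5/2}$. Once $\Gamma_0$ is chosen, we fix $M_0$ by $\sigma_{\Gamma_0}=\sigma_1^*+d$ and take $u_0=\Phi_{\Gamma_0}$. Then \eqref{track} becomes \eqref{model} with the additional velocity $f$. By \eqref{V0},
\begin{equation}\label{g}
g=\ell^2\Lambda=1-\frac{L-L(\tau_1)}{n\beta}+O(R^{-1}).
\end{equation}
From now on $g$ is this function, and we argue on an interval $[\tau_1,T']$ on which \eqref{apriori} and \eqref{gboot} hold.

\medskip\noindent{\it Step 2. A packet of wrinkles.}
Let $I$ be the arc of length $nP$ centered at $0$ in $\mathbb R/2\pi R\mathbb Z$. Fix a nonnegative Schwartz function $\varrho$ of integral one whose Fourier transform is supported in $[-1,1]$. Let $a$ be the convolution of the periodic function $\mathbf 1_I$ with $n^{-1/2}\varrho(n^{-1/2}\,\cdot)$. Then
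\[
0\le a\le1,\qquad \|a-\mathbf 1_I\|_{L^1}\lesssim n^{1/2},\qquad \|a'\|_{H^j}\lesssim n^{-1/4},
\]
and $a\to1$ locally uniformly as $n\to\infty$. The spectrum of $a\cos kx$ lies within $n^{-1/2}$ of $\pm k$, so we may run the linear flow backwards. Put
\[
w=e^{\tau\cA}(a\cos kx)-e_\tau a\cos kx\quad(\tau\le0),\qquad w=0\quad(\tau\ge0).
\]
The multiplier defining $w$ is $e_\tau(e^{|\tau|(\xi^2-1/2)^2}-1)$. On this spectrum it is $O(\hat e_\tau||\xi|-k|)$ for large $n$, and so is its time derivative. Hence $\|w\|_{H^j}+\|w_\tau\|_{H^j}\lesssim n^{-1/4}\hat e_\tau$.

With the curves of Lemma \ref{lem-family}, define
\[
\hat\gamma(x,\tau)=\gamma^{a(x)}(x,\tau)+(0,w(x,\tau)).
\]
Since $\gamma^0=(x,0)$, both $\hat\gamma-(x,0)$ and $\hat\gamma_\tau$ are $O(\hat e_\tau)$ in $C^j$ and $O(n^{1/2}\hat e_\tau)$ in $H^j$.

The right side of \eqref{model} is a smooth function $\mathcal V$ of $g$ and of the jet $\mathrm j\gamma=(\p_x\gamma,\dots,\p_x^4\gamma)$. Let $\mathsf r=\mathrm j\hat\gamma-(\mathrm j\gamma^b)|_{b=a(x)}$. Each term of $\mathsf r$ contains a derivative of $w$ or of $a$, so $\|\mathsf r\|_{H^1}\lesssim n^{-1/4}\hat e_\tau$. The residual of $\hat\gamma$ is
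\[
\hat\gamma_\tau-\mathcal V(\mathrm j\hat\gamma)=(0,w_\tau)-\big[\mathcal V(\mathrm j\gamma^b+\mathsf r)-\mathcal V(\mathrm j\gamma^b)\big]_{b=a(x)} .
\]
For $\tau\le0$, replace the bracket by the derivative of $\mathcal V$ at the line, with $g=1$, applied to $\mathsf r$. Then replace $\gamma^b$ in $\mathsf r$ by the leading term of \eqref{fam1}. The bracket becomes
\[
\big(0,\ \cA(w+e_\tau a\cos kx)-\tfrac14e_\tau a\cos kx\big)=(0,w_\tau).
\]
So the residual consists only of the errors made in these two replacements. Its $L^2$ norm is
\begin{equation}\label{resid}
O\big(n^{-1/4}\hat e_\tau^2+R^{-1/3}\hat e_\tau\big).
\end{equation}
For $\tau\ge0$ this bound follows directly from the bound on $\mathsf r$.

We now wrap $\hat\gamma$ around a circle. Let $r(\tau)$ be the radius of the circular solution of \eqref{model} with $r(\tau_1)=R$. Then $\dot r=O(R^{-1})$ and $|r-R|\lesssim R^{-1}\log R$. Set
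\[
\tilde\gamma=\Psi\circ\hat\gamma,\qquad \Psi(x,y)=(r+y)\big(\sin(x/R),\cos(x/R)\big).
\]
On sets of bounded diameter with $|y|\lesssim1$, the map $\Psi$ differs from an isometry by $O(R^{-1})$ in $C^j$, and $\Psi_\tau=O(R^{-1})$. Wrapping therefore changes the normal residual by $R^{-1}$ times a uniformly smooth function of $(y,\mathrm j\hat\gamma,\hat\gamma_\tau)$. This function vanishes for the line at rest. Since $n\le R$, the normal residual of $\tilde\gamma$ also obeys \eqref{resid}.

We take $\Gamma_0=\tilde\gamma(\cdot,\tau_1)$, which does not depend on $g$. It is the graph over the circle of the mean-zero function $h_0=e^{\tau_1\cA}(a\cos kx)$, and $\|h_0\|_{H^j}\lesssim R^{-7/4}$. Hence $L(\tau_1)=2\pi R+O(R^{-1})$. In the original units,
\[
\|p\|_{H^3}\lesssim R^{3/2}\|h_0\|_{H^3}\lesssim R^{-1/4}\lesssim\ep^{1/12}.
\]
Together with \eqref{compare}, this verifies \eqref{Rstar} and \eqref{hyp1} for small $d_0$ and $\ep_0$.

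\medskip\noindent{\it Step 3. The interface follows the packet.}
Write $\Gamma$ as a normal graph $h$ over the immersed curve $\tilde\gamma$, with $h=0$ for $\tau\le\tau_1$. Set
\[
[h]_\tau=\|h\|_{L^{10}(\tau-1,\tau;H^4)}+\|h_\tau\|_{L^{10}(\tau-1,\tau;L^2)} .
\]
The trace space $B^{18/5}_{2,10}$ embeds in $H^3\cap C^3$, so $[h]_\tau$ controls $h(\tau)$ in these norms. We add the a priori assumption
\begin{equation}\label{hboot}
[h]_\tau\le n^{-1/10}e_\tau .
\end{equation}
It implies
\[
\omega\lesssim\ep R(R^{-1}+\hat e_\tau),\qquad Q\lesssim R^{-1/2}+n^{1/2}\hat e_\tau+\|h\|_{H^4}.
\]
Initially $v=0$, so $Y\lesssim\omega Q$ at $\tau_1$. In the present units, the relaxation time in \eqref{red2} is of order $\ep^3R^4\lesssim\ep$. Young's convolution inequality then gives
\begin{equation}\label{fsmall}
\|f\|_{L^{10}(\tau-1,\tau;L^2)}\lesssim R^{-5/2}+R^{-1/2}\hat e_\tau .
\end{equation}
Applying H\"older's inequality to the same convolution gives, in the original units,
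\[
Y\lesssim\ep R^{7/2}\big(R^{1/2}+(\ep^3R^4)^{-1/10}\big)\lesssim d^2\ep^{-1}+\ep^{-17/20}.
\]
In the original units we also have $\|\ka\|_\infty^2+\|\ka_s\|_\infty\lesssim d/\ep$. Since $g$ is bounded, $|\sigma_\Gamma-\sigma_1^*|+|L-2\pi R_0|\lesssim d$. So for small $d_0$, all of \eqref{apriori} holds with room to spare, except possibly the condition on the reach.

The graph solves $h_\tau=\tilde{\cA}(\tau)h+F$, where $\tilde{\cA}$ is the linearization at $\tilde\gamma$. This operator is uniformly parabolic. Its coefficients are smooth in $x$ and differ from those of $\cA$ by $O(\hat e_\tau+R^{-1/2})$, a function with bounded time integral. The forcing $F$ consists of the residual, the feedback $f$, and a nonlinearity of size $\|h\|_{C^3}\|h\|_{H^4}$. By \eqref{resid}--\eqref{fsmall},
\[
\|F\|_{L^{10}(\tau-1,\tau;L^2)}\lesssim R^{-5/2}+R^{-1/3}\hat e_\tau+n^{-1/5}\hat e_\tau^2 .
\]
We use \eqref{growth} for $\tau\le-T_0$, and G\aa rding's inequality afterwards. Since $e_{\tau_1}=R^{-9/4}$ and $\hat e_{\tau_1}/e_{\tau_1}=R^{9/100}$, Duhamel's formula gives
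\[
\|h(\tau)\|\lesssim\big(R^{-1/4}+R^{-1/3+9/100}+n^{-1/5}\big)e_\tau\lesssim n^{-1/5}e_\tau .
\]

A norm-continuous family of generators of analytic semigroups on a Hilbert space, with common domain, has maximal $L^p$ regularity on bounded time intervals \cite{dS,PS}. Here the constant is uniform in $R$, because the coefficients have uniform bounds and the leading one is uniformly Lipschitz in time. After a cut-off in time we obtain
\[
[h]_\tau\lesssim\sup_{[\tau-2,\tau]}\|h\|+\|F\|_{L^{10}(\tau-2,\tau;L^2)}\lesssim n^{-1/5}e_\tau .
\]
This improves \eqref{hboot} for large $n$.

\medskip\noindent{\it Step 4. The length balance.}
By the first variation of length, the lengths of $\Gamma$ and $\tilde\gamma$ differ by $O(n^{1/2}e_\tau)$. The length of $\tilde\gamma$ is
\[
2\pi r+\int\big(|\hat\gamma_x|-\hat\gamma_x\cdot(1,0)\big)\dd x+O(n^{1/2}R^{-1/2}).
\]
The integrand vanishes to second order at the line. Replacing $\hat\gamma_x$ by $\gamma^b_x|_{b=a(x)}$, and then $a$ by $\mathbf 1_I$, changes the integral by $O(n^{1/2}\hat e_\tau^2)$. Therefore
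\[
L-L(\tau_1)=n\big(L[\gamma^1]-P\big)+O\big(n^{1/2}(e_\tau+R^{-1/2})\big).
\]
By \eqref{g} and \eqref{fam2},
\[
|g-g_*|\lesssim e_\tau\int_{\tau_1}^\tau|g-g_*|+n^{-1/2}\big(e_\tau+R^{-1/2}\big).
\]
Gronwall's inequality gives $|g-g_*|\lesssim n^{-1/2}(e_\tau+R^{-1/2})$. This improves \eqref{gboot} for large $n$.

\medskip\noindent{\it Step 5. Contact.}
We have shown that the evolution continues up to time $T$, unless the reach first drops to $A\ep|\log\ep|$. Suppose that it does not drop. Then at time $T$, after a rigid motion, $\Gamma$ is as $C^1$-close as we wish to $\gamma_*(\cdot,T)$ on any fixed parameter interval, provided $n$ is large. The transversal crossing of Lemma \ref{lem-cross} persists under such a perturbation, which contradicts the embeddedness of $\Gamma$.

So the reach equals $A\ep|\log\ep|$ at some time $t_c\le\ep^{-4}\ell^4(T-\tau_1)$. The reach of a smooth embedded curve is the smaller of two numbers: its least radius of curvature, and half the length of its shortest doubly normal chord. The first is $\gtrsim\ep^{1/2}$, so the required chord exists. The bound on $u-\Phi^0_\Gamma$ follows from \eqref{red3} and \eqref{compare}.
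\end{proof}

\section{Appendix}
\subsection{The radial profiles}
\begin{proof}[Proof of Lemma \ref{lem-profile}]
We work with sums of a constant and an element of an exponentially weighted Sobolev space. On even functions $\mrL_0^2$ is an isomorphism. So the implicit function theorem solves $\mrF_0(U_0)=\ep\sigma$ near $\phi_0$, smoothly in $(\ep\sigma,\ep)$. The first order term solves $\mrL_0^2\phi_1=\sigma-\eta_d\phi_0''$. It agrees with the function $\phi_1$ of the Introduction, because $\mrL_0(z\phi_0')=-2\phi_0''$.

The equation is invariant under $(z,K,\mathsf c)\mapsto(-z,-K,-\mathsf c)$. At order $K^j$ we must solve $\mrF_0'(U_0)U_j-\mathsf c_jU_0'=G_j$, where $G_j$ is known, decays exponentially and has the parity of $j$. For even $j$ we take $\mathsf c_j=0$. For odd $j$ we solve for $\mathsf c_j$ and an odd $U_j\perp\phi_0'$. Both problems are uniquely solvable at $\ep=0$, and hence for small $\ep$. Powers of $z$ are absorbed by lowering the weight.

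To find the coefficients, put $H=K/J$ and $\mu_0=W'(U_0)-U_0''=\ep\mrL_0\phi_1+O(\ep^2)$. Since $H_z=-H^2$,
\[
\mrF_K(U_0)=\ep\sigma+H(\ep\eta_1U_0'-2\mu_0')-H^2U_0''+H^3U_0' .
\]
Thus $U_1=O(\ep)$. Project the equation of order $K$ onto $\phi_0'$, using $\int B_1\phi_0''=m_0/2$ and $\int z\phi_0'\phi_0''=-m_1^2/2$. This gives
\[
m_1^2\mathsf c_1=\ep\big(\eta_1m_1^2+\sigma m_0-\tfrac12\eta_dm_1^2\big)+O(\ep^2)=\ep m_0(\sigma-\sigma_1^*)+O(\ep^2).
\]
At $\ep=0$, the order $K^2$ gives $\mrL_0U_2=-\frac12z\phi_0'$. The order $K^3$ gives
\[
\mrL_0^2U_3+(2z\phi_0''+\phi_0')-2(\mrL_0U_2)'=\mathsf c_3\phi_0' .
\]
Projecting onto $\phi_0'$ yields $\mathsf c_3=\frac12$.
\end{proof}

\subsection{Periodic elasticae}
\begin{proof}[Proof of Lemma \ref{lem-cross}]
Let $\beta\ge5P$. On even $P$-periodic graphs modulo vertical translation, $\cA$ has the simple eigenvalue $\frac14$, and all its other eigenvalues are negative. The unstable manifold theorem \cite[Chapter 9]{Lu} gives a solution with the stated behavior as $\tau\to-\infty$.

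Write $y=L[\gamma]-P$. The flow is the gradient flow of
\[
E_\beta=\frac12\int\ka^2\dd s-y+\frac{y^2}{2\beta},
\]
where integrals are taken over one period. The energy decreases strictly from its limit $0$ at $\tau=-\infty$. Hence $L$, $g_*$ and $\int\ka^2$ are bounded. By the estimates of \cite{DKS}, the solution is global and all derivatives of $\ka$ are bounded. Along a sequence of times it converges smoothly, up to translation and reparametrization, to a periodic equilibrium with $E_\beta<0$. It suffices to show that for large $\beta$ every such equilibrium has a transversal self-crossing.

Let $\mathbf t$ be the unit tangent of the equilibrium. The vector $\mathbf F=(\frac12\ka^2+g)\mathbf t-\ka_s\mbn$ is constant. The total curvature over a period is zero and the curve is not straight, so $F=|\mathbf F|>0$. The angle $\varphi$ between $\mathbf F$ and $\mathbf t$ is periodic and solves the pendulum equation:
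\[
\varphi_s=\ka,\qquad \varphi_{ss}=-F\sin\varphi,\qquad \tfrac12\varphi_s^2+g=F\cos\varphi .
\]
So it oscillates about $0$ with some amplitude $\alpha\in(0,\pi)$. Since $\int\sin\varphi=0$, we have $|\int\cos\varphi|=P$.

We claim that $g\le0$. Suppose $g>0$. Then $|\varphi|<\pi/2$ and $F\ge g/\cos\varphi$. Moreover $F\int\varphi\sin\varphi=\int\ka^2\le2FP$, so
\[
y=\int(1-\cos\varphi)\le\int\varphi\sin\varphi\le2P .
\]
Hence $g\ge\frac35$ and $L\le3P$. We use the elementary inequality
\[
\tfrac12\varphi\tan\varphi\ge\tfrac12\varphi^2+\tfrac16\varphi^4\ge(1-\cos\varphi)+\tfrac23(1-\cos\varphi)^2 .
\]
With the Cauchy--Schwarz inequality it gives $\frac12\int\ka^2\ge g\big(y+\frac{2y^2}{9P}\big)$. Therefore
\[
E_\beta=\frac12\int\ka^2-gy-\frac{y^2}{2\beta}\ge y^2\Big(\frac2{15P}-\frac1{10P}\Big)\ge0,
\]
a contradiction.

Thus $y\ge\beta$, and the mean of $\cos\varphi$ is at most $P/\beta$ in modulus. This mean is a continuous function of $\alpha$ alone. It tends to $1$ as $\alpha\to0$, and to $-1$ as $\alpha\to\pi$. So for large $\beta$, the amplitude $\alpha$ is close to the zero set of this function, which is a compact subset of $(0,\pi)$.

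At a zero the curve is Euler's figure eight. Indeed, both $\cos\varphi$ and $\sin\varphi$ integrate to zero between consecutive turning points of the pendulum. The curve therefore passes twice through one point, with the transversal directions $\pm\alpha$. Up to similarity the curve depends only on $\alpha$, and continuously so in $C^1_{\rm loc}$. The crossing therefore persists for all nearby $\alpha$.
\end{proof}

\end{document}
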